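\documentclass[11pt,reqno,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uQ}{\underline{\mathrm{Q}}}
\newcommand{\GR}{\mathrm{GR}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\MaMu}{\mathsf{MaMu}^{(k)}_n}
\newcommand{\ootimes}{\otimes\cdots\otimes}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\image}{image}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
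\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Border subrank of iterated matrix multiplication]{Border subrank of iterated matrix multiplication: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A69, 68Q17}
\keywords{border subrank, iterated matrix multiplication, geometric rank}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the bounds of Chang, Gesmundo and Zuiddam on the border subrank of the product of $k$ matrices of size $n\times n$. (1) The upper bound, and with it the exact geometric rank, is obtained by choosing the matrices one at a time and recording only the rank of the running product. No quiver representations or flag varieties are needed. (2) The lower bound is obtained from one telescoping sum of squares, which selects arithmetic progressions. As a complement, we show that the border subrank equals $n$ when $k$ is large enough in terms of $n$.
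\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{border subrank} $\uQ(T)$ of a multilinear map $T$ is the number of independent products of scalars that one evaluation of $T$ can approximate arbitrarily well. The notion goes back to Strassen \cite{Str87}, who showed that the product of two $n\times n$ matrices has border subrank at least $\lceil 3n^2/4\rceil$. Kopparty--Moshkovitz--Zuiddam \cite{KMZ23} introduced \emph{geometric rank} and used it to prove the matching upper bound.

\subsection*{Products of many matrices}
Write $\MaMu$ for the map $(X_1,\dots,X_k)\mapsto X_1\cdots X_k$ on complex $n\times n$ matrices. The leading result in the study of higher order structure tensors by Chang--Gesmundo--Zuiddam \cite[Thm.~4.1]{CGZ26} states that, for $k\geq3$ and $n\geq 2$,
\begin{equation}\label{eq: main}
\frac{n^2}{k-1}\leq \uQ(\MaMu)\leq \frac12\bigl(n^2+nq+r(q+1)\bigr),
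\end{equation}
where $n=qk+r$ and $0\leq r<k$. The purpose of this note is to give a simpler proof of \eqref{eq: main}.

\subsection*{Earlier proofs}
The two inequalities have separate histories.

\emph{Upper bound.} The right-hand side of \eqref{eq: main} is the codimension of the variety $X_1\cdots X_k=0$. In \cite{CGZ26}, the irreducible components of this variety are found using Gabriel's theorem and the Abeasis--Del Fra description of orbit closures. Each component is then resolved by a vector bundle over a product of flag varieties, whose dimension is computed. The codimension had also been determined, for matrices of arbitrary formats, by Pepin Lehalleur--Rim\'anyi \cite{LR24}, using quiver orbits and their Ext groups; see also \cite{KR25}, and \cite{SB24} for a treatment of the orbits by linear algebra. These approaches work with strata on which every subproduct $X_i\cdots X_j$ has a prescribed rank.

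\emph{Lower bound.} Strassen's degeneration rescales each summand of the tensor by a power of $\eps$ whose exponent is a square. Vrana--Christandl \cite{VC17} extended this method to hypergraphs by means of orthogonal representations, and explicit degenerations for cycles were studied in \cite{CLVW20}. The proof in \cite{CGZ26} applies \cite{VC17} to a particular orthogonal representation of the cycle, solves the resulting linear system, and counts its solutions in a box by evaluating a sum of integer parts.

\subsection{Our contributions}
Our proof of \eqref{eq: main} relies only on the three textbook facts about dimension listed in Section~\ref{subsec: dimension}.
\begin{enumerate}
\item \textbf{Upper bound.} We prescribe only the ranks of the $k$ running products $X_1\cdots X_j$. Each new matrix is then subject to a single determinantal condition, and the codimensions add up (Proposition~\ref{prop: GR}). There is no need to classify orbits, identify components or construct resolutions. For $k=2$, this is the stratification by rank used in \cite{KMZ23}. We also give a direct proof of the inequality $\uQ\leq\GR$ of \cite{KMZ23} (Lemma~\ref{lem: Q GR}).

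\item \textbf{Lower bound.} We use one summation index as the common difference of an arithmetic progression formed by the others (Proposition~\ref{prop: lower}). The method is Strassen's, and the degeneration is that of \cite{CGZ26} in different coordinates (Remark~\ref{rmk: comparison}). In these coordinates one identity replaces the orthogonal representation and the linear system, and the count becomes an instance of the Cauchy--Schwarz inequality.

\item \textbf{The stable value.} It is stated in \cite[Sec.~2.4]{CGZ26} that $\uQ(\MaMu)=n$ for large $k$. This does not follow from \eqref{eq: main}, whose right-hand side equals $n(n+1)/2$ for all $k\geq n$. We supply a short proof (Proposition~\ref{prop: stable}), which is independent of the proof of \eqref{eq: main}.
\end{enumerate}

\section{Preliminaries}

All vector spaces are complex and finite-dimensional. We write $[n]=\{1,\dots,n\}$, and $\Mat_n$ for the space of $n\times n$ matrices.

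\subsection{Dimension}\label{subsec: dimension}
Varieties are locally closed subsets of affine space in the Zariski topology. They may be reducible, and their dimension is the largest dimension of a component. We use the following standard facts.
\begin{enumerate}
\item[(D1)] For $0\leq t\leq\min(a,b)$, the $a\times b$ matrices of rank exactly $t$ form a nonempty variety of codimension $(a-t)(b-t)$; see \cite[Prop.~12.2]{Har92}.
\item[(D2)] If $\calY\to\calY'$ is a surjective morphism of varieties all of whose fibers have dimension $e$, then $\dim\calY=\dim\calY'+e$; see \cite[Thm.~11.12]{Har92}.
\item[(D3)] If a linear subspace $L\subseteq V$ meets a Zariski closed cone $\calZ\subseteq V$ only at the origin, then $\dim L\leq\codim\calZ$; see \cite[Thm.~I.7.2]{Har77}.
\end{enumerate}

\subsection{Border subrank and geometric rank}
We identify a tensor $T\in V_0\otimes V_1^*\ootimes V_k^*$ with a multilinear map $V_1\times\cdots\times V_k\to V_0$. A \emph{restriction} of $T$ is a multilinear map of the form
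\[
S(x_1,\dots,x_k)=A_0\,T(A_1x_1,\dots,A_kx_k),
\]
with $A_0,\dots,A_k$ linear. A \emph{degeneration} of $T$ is a limit of restrictions. The restrictions of a given format form a constructible set, so their Euclidean and Zariski closures agree.

The \emph{unit tensor} $\bfu_{k+1}(s)=\sum_{i=1}^s e_i^{\otimes(k+1)}$ corresponds to the coordinatewise product of $k$ vectors in $\bbC^s$. The \emph{border subrank} $\uQ(T)$ is the maximal $s$ for which $\bfu_{k+1}(s)$ is a degeneration of $T$. The \emph{geometric rank} $\GR(T)$ is the codimension of the closed cone
\[
\calZ(T)=\{(v_1,\dots,v_k): T(v_1,\dots,v_k)=0\}\subseteq V_1\times\cdots\times V_k.
\]

\begin{lemma}[\cite{KMZ23}]\label{lem: Q GR}
Every tensor $T$ satisfies $\uQ(T)\leq\GR(T)$.
\end{lemma}
\begin{proof}
Let $s=\uQ(T)$. The unit tensor sends $(x,\dots,x)$ to the coordinatewise $k$-th power of $x$, which is nonzero for every $x$ on the unit sphere of $\bbC^s$. The sphere is compact, so a restriction $S$ of $T$ close enough to $\bfu_{k+1}(s)$ also has $S(x,\dots,x)\neq0$ on the sphere. By homogeneity,
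\[
T(A_1x,\dots,A_kx)\neq0\qquad\text{for all nonzero }x\in\bbC^s.
\]
Thus the linear map $x\mapsto(A_1x,\dots,A_kx)$ is injective, and its image meets $\calZ(T)$ only at the origin. By (D3), $s\leq\codim\calZ(T)$.
\end{proof}

\section{Iterated matrix multiplication}

In this section we prove the theorem of Chang--Gesmundo--Zuiddam.

\begin{theorem}[{\cite[Thm.~4.1]{CGZ26}}]\label{thm: main}
Suppose $k\geq3$ and $n\geq2$, and write $n=qk+r$ with $0\leq r<k$. Then
\[
\frac{n^2}{k-1}\leq \uQ(\MaMu)\leq \frac12\bigl(n^2+nq+r(q+1)\bigr).
\]
\end{theorem}

The second inequality follows from Lemma~\ref{lem: Q GR} and Proposition~\ref{prop: GR}, which also recovers \cite[Cor.~4.5]{CGZ26}. The first inequality is Proposition~\ref{prop: lower}.

\begin{proposition}\label{prop: GR}
With $q$ and $r$ as above, $\GR(\MaMu)=\frac12\bigl(n^2+nq+r(q+1)\bigr)$.
\end{proposition}
\begin{proof}
Given $(X_1,\dots,X_k)$ with product zero, put $t_0=n$ and $t_j=\rank(X_1\cdots X_j)$, and let $p_j=t_{j-1}-t_j$ be the drop in rank at step $j$. The $p_j$ are nonnegative integers with sum $n$. Fix any such sequence $\bfp$, and hence the $t_j$. We compute the codimension of the set of tuples with drops $\bfp$.

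Let $\calY_j\subseteq\Mat_n^{\times j}$ be the variety of tuples $(X_1,\dots,X_j)$ whose running products have ranks $t_1,\dots,t_j$; here $\calY_0$ is a point. Consider a point of $\calY_{j-1}$ with product $P$, where $P$ is the identity if $j=1$. The fiber of the projection $\calY_j\to\calY_{j-1}$ over this point is $\{X:\rank(PX)=t_j\}$. Now $X\mapsto PX$ is a linear surjection from $\Mat_n$ onto $\Hom(\bbC^n,\image P)$, a space of $t_{j-1}\times n$ matrices. By (D1), the fiber is nonempty and has codimension
\[
(t_{j-1}-t_j)(n-t_j)=p_j(p_1+\cdots+p_j)
\]
in $\Mat_n$. By (D2) these codimensions add, so
\[
\codim\calY_k=\sum_{j=1}^k p_j(p_1+\cdots+p_j)=\frac12\Bigl(n^2+\sum_{j=1}^k p_j^2\Bigr).
\]

As $\bfp$ varies, these finitely many sets partition $\calZ(\MaMu)$, so the geometric rank is the smallest of their codimensions. If $p_i\geq p_j+2$, moving one unit from $p_i$ to $p_j$ lowers the sum of squares. The minimum therefore occurs when $r$ drops equal $q+1$ and the rest equal $q$, and then $\sum_j p_j^2=r(q+1)^2+(k-r)q^2=nq+r(q+1)$.
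\end{proof}

For the lower bound we use coordinates. In terms of the matrix units $e_{ab}$ and their duals,
\begin{equation}\label{eq: MaMu}
\MaMu=\sum_{i_0,\dots,i_k\in[n]} e_{i_0i_k}\otimes e^*_{i_0i_1}\ootimes e^*_{i_{k-1}i_k}.
\end{equation}
We number the tensor factors $0,\dots,k$.

\begin{proposition}\label{prop: lower}
If $k\geq3$, then $\uQ(\MaMu)\geq n^2/(k-1)$.
\end{proposition}
\begin{proof}
Put $m=k-1$, and replace the last index $i_k$ by $d=i_k-\lceil n/2\rceil$. The range of $d$ contains every integer of absolute value at most $(n-1)/2$. Since the cross terms telescope,
\begin{equation}\label{eq: squares}
\sum_{j=1}^{m}(i_j-i_{j-1}-d)^2
=\underbrace{2di_0}_{\text{factor }0}
+\sum_{j=1}^{m}\underbrace{(i_j-i_{j-1})^2}_{\text{factor }j}
+\underbrace{md^2-2di_m}_{\text{factor }k}.
\end{equation}
Each marked term depends only on the two indices of the basis vector in the indicated factor of \eqref{eq: MaMu}. Rescale that basis vector by $\eps$ raised to this term. Every summand of \eqref{eq: MaMu} is then multiplied by $\eps$ raised to the left-hand side of \eqref{eq: squares}. As $\eps\to0$, the summands that survive are exactly those in which $i_0,\dots,i_m$ is an arithmetic progression with difference $d$.

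Such a progression is determined by two consecutive terms, and also by $d$ together with either endpoint. Hence no two surviving summands share a basis vector in any factor. The limit is therefore a unit tensor, whose size is the number of surviving summands.

Taking endpoints is a bijection from the surviving summands to the pairs $(a,b)\in[n]^2$ with $a\equiv b\pmod m$. Indeed, such a pair determines a unique progression in $[n]$, and its difference $d=(b-a)/m$ is in range because $m\geq2$. If $c_1,\dots,c_m$ are the sizes of the residue classes modulo $m$ in $[n]$, the Cauchy--Schwarz inequality gives
\[
\uQ(\MaMu)\geq c_1^2+\cdots+c_m^2\geq\frac{(c_1+\cdots+c_m)^2}{m}=\frac{n^2}{k-1}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm: main}.

\begin{remark}\label{rmk: comparison}
Reversing the range of $i_j$ for every odd $j<k$ and shifting the indices turns \eqref{eq: squares} into the exponent used in \cite[Prop.~4.6]{CGZ26}. The number $c_1^2+\cdots+c_m^2$ equals the exact count obtained there. Arithmetic progressions also appear in the degeneration of triangular matrix multiplication in \cite[Thm.~5.1]{CGZ26}, where all $k+1$ indices are terms of the progression.
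\end{remark}

\section{The stable value}

For fixed $n$ and large $k$, the upper bound of Theorem~\ref{thm: main} can be replaced by the exact value. We have not tried to optimize the threshold.

\begin{proposition}\label{prop: stable}
Let $N=(n+1)!$. If $k+1\geq N\ln N$, then $\uQ(\MaMu)=n$.
\end{proposition}
\begin{proof}
Restricting to diagonal matrices gives $\uQ(\MaMu)\geq n$. Put $s=n+1$. We must show that $\bfu_{k+1}(s)$ is not a degeneration of $\MaMu$.

For $T\in W_0\ootimes W_k$, regard $T^{\otimes s}$ as an element of $W_0^{\otimes s}\ootimes W_k^{\otimes s}$. The group $\frakS_s^{\times(k+1)}$ acts on this space, with its $j$-th factor permuting the copies of $W_j$. Let $\delta(T)$ be the dimension of the span of the orbit of $T^{\otimes s}$. It cannot increase under restriction, because tensor powers of linear maps commute with the permutations. It cannot increase in a limit either, because it is the rank of a matrix depending continuously on $T$. So it suffices to show $\delta(\MaMu)<\delta(\bfu_{k+1}(s))$.

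Let $v=e_1\ootimes e_s$. In the tensor $(1,\sigma_1,\dots,\sigma_k)\cdot\bfu_{k+1}(s)^{\otimes s}$, the coefficient of the basis vector $v$ of factor $0$ is $\sigma_1v\ootimes\sigma_kv$. As $\sigma_1,\dots,\sigma_k$ vary, these are $N^k$ distinct basis vectors. Hence $\delta(\bfu_{k+1}(s))\geq N^k$.

By \eqref{eq: MaMu}, after regrouping, $\MaMu$ is the tensor product of $k+1$ identity matrices of size $n$, one for each index $i_j$. The two sides of the $j$-th identity matrix lie in factors $j$ and $j+1$, taken modulo $k+1$. In the $s$-th tensor power this matrix becomes the identity of $(\bbC^n)^{\otimes s}$, and permuting the copies on its two sides turns it into one of the $N$ operators that permute the factors of $(\bbC^n)^{\otimes s}$. Thus every element of the orbit is a tensor product of $k+1$ such operators. The alternating sum of the $N$ operators vanishes, since $\Lambda^{n+1}\bbC^n=0$, so they span a space of dimension at most $N-1$. Therefore
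\[
\delta(\MaMu)\leq(N-1)^{k+1}<N^{k+1}\exp\Bigl(-\frac{k+1}{N}\Bigr)\leq N^k.\qedhere
\]
\end{proof}

The vanishing of the alternating sum is the classical relation behind the trace identities of $n\times n$ matrices \cite{Pro76}. Matrix identities were used to obtain obstructions for translation invariant matrix product states in \cite{NV18}.

\end{document}
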